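# The socle and the composition length of the modular Steinberg module: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geck identified the socle of the Steinberg module in non-defining characteristic, and determined the composition length for general linear groups and for classical groups at linear primes. We prove both results directly, by computing with functions on $G/B$. Two consequences of Schur's lemma replace modular Harish-Chandra theory, the classification of cuspidal modules of $\mathrm{GL}_n(q)$, and the Gruber–Hiss theory of linear primes. For these groups the proof also gives the whole submodule lattice.

## 1. Results

Let $G$ be a finite group with a split $BN$-pair of characteristic $p$, as in [Ca, §2.5], with $B=U\rtimes H$ and Coxeter system $(W,S)$. Let $k$ be a field of characteristic $\ell\ne p$. We regard $k[G/B]$ as the space of functions on $G/B$, with $(gf)(x)=f(g^{-1}x)$. Put
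$$a=\sum_{w\in W}(-1)^{l(w)}\mathbf 1_{wB},\qquad \mathrm{St}=kG\,a,\qquad v=\sum_{u\in U}ua .$$
For a $kG$-module $M$, the Hecke algebra of $(G,B)$ acts on $\operatorname{Hom}_{kG}(k[G/B],M)=M^B$ by $T_wy=\sum_{gB\subseteq BwB}gy$.

Geck's paper [Ge] has two main results, and we prove both. The first is [Ge, 3.1 and 3.2].

**Theorem A.** *Every non-zero submodule of $\mathrm{St}$ contains $v$, so $Y=kGv$ is the unique simple submodule. We have $Y^B=kv$ and $T_wv=(-1)^{l(w)}v$. The module $Y$ is absolutely simple and has multiplicity one in $\mathrm{St}$. It is the only composition factor of $\mathrm{St}$ that embeds in $k[G/B]$.*

For the second result, let $\ell>0$ and let $k$ contain a primitive $p$-th root of unity. Consider the following cases.

* $G=\mathrm{GL}_m(q)$. Put $Q=q$.
* $G$ is one of $\mathrm{GU}_n(q)$; $\mathrm{SO}_n(q)$ with $n,q$ odd; $\mathrm{Sp}_n(q)$ with $n,q$ even; $\mathrm{CSp}_n(q)$ or $\mathrm{CSO}^\pm_n(q)$ with $n$ even and $q$ odd. Let $m$ be the Witt index. Put $Q=q^\delta$, where $\delta=2$ for $\mathrm{GU}_n(q)$ and $\delta=1$ otherwise. Assume that $\ell$ is *linear*: $q^{\delta i-1}\not\equiv-1 \pmod \ell$ for all $i\ge1$.

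Let $e\ge2$ be minimal with $\ell\mid 1+Q+\dots+Q^{e-1}$. Let $\Lambda$ be the set of partitions of $m$ with all parts in $\{1,e,e\ell,e\ell^2,\dots\}$. A module is *cuspidal* if no unipotent radical of a proper parabolic subgroup fixes a non-zero vector in it.

**Theorem B.** *In these cases the following hold.*

1. *$\mathrm{St}$ is multiplicity-free. Its length is $|\Lambda|$, the coefficient of $t^m$ in*
$$\frac1{1-t}\prod_{j\ge0}\frac1{1-t^{e\ell^j}}.$$
2. *$\mathrm{St}$ is generated by an eigenvector for a regular character of $U$ and has a simple head. No composition factor of its radical is cuspidal.*
3. *The submodule lattice of $\mathrm{St}$ is isomorphic to the lattice of subsets of $\Lambda$ that are closed under refinement.*

Parts 1 and 2 are [Ge, 4.9 and 4.13], where the series is written out for $\mathrm{GL}$ and $\mathrm{GU}$. We also recover the general criterion [Ge, 4.7] behind them, in Theorem C below.

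### Previous work and what is new

The simplicity of the socle is due to Tinberg [Ti]. It is already implicit in Steinberg's paper [St], as Szechtman [Sz] observes. The proofs in [Ti] and [Ge] use Green's theory of the Hom functor. The translation argument we use instead is known: see Putman–Snowden [PS]. To it we add only a one-line evaluation of the Hecke action, which replaces the computations in [Ge, §2].

Our main contribution is the proof of Theorem B. The only earlier proof of the length formula that I know is Geck's, which adapts the framework of Dipper–Gruber [DG]. It uses:

* projective covers of lattices and Rodier's theorem on Gelfand–Graev modules;
* Hiss's modular Harish-Chandra series and the Dipper–Du/Howlett–Lehrer theorem;
* James's parametrisation of the unipotent modules of $\mathrm{GL}_n(q)$, and the classification of the cuspidal ones;
* for classical groups, the results of Gruber–Hiss [GH] on decomposition matrices and projective modules.

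We use none of these. Apart from the standard subgroup structure of $G$, we need only Maschke's theorem, Schur's lemma and the $q$-binomial theorem. Part 3 is a by-product which I have not found in the literature.

Some of our tools come from earlier work. Gow [Go] studied the bilinear form and the eigenvectors used below, and Lemma 2(b) extends his formula for their pairing. For $\mathrm{GL}_n(q)$, Szechtman [Sz] proved Lemma 3 and used Lemma 5 to obtain multiplicity-freeness, the simple head, and the upper bound $|\Lambda|$ for the length. He left equality open. The new steps are the short proof of the lower bound (Lemma 4), and the use of a central element (Lemma 2(a)) to get the upper bound for all the groups at once.

## 2. The socle

A *panel* is a subset $gP_s/B$ of $G/B$, where $s\in S$ and $P_s=B\cup BsB$. A function on $G/B$ is *harmonic* if its sum over each panel is zero. The next lemma is classical; the basis is Steinberg's.

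**Lemma 1.** *Over any commutative ring, $\mathrm{St}$ is the module of harmonic functions, and $\{ua: u\in U\}$ is a basis.*

*Proof.* A panel that contains some $wB$ contains exactly two such points, $wB$ and $wsB$. So $a$ and all its translates are harmonic.

If $b\in B$ and $l(ws)>l(w)$, all points of the panel $bwP_s/B$ other than $bwB$ lie in $BwsB/B$. By descending induction on $l(w)$, a harmonic function is therefore determined by its restriction to $Bw_0B/B$, where $w_0$ is the longest element. The group $U$ acts simply transitively on that set, and $ua$ restricts to $\pm\mathbf 1_{uw_0B}$. Hence the $ua$ form a basis of the harmonic functions. ∎

*Proof of Theorem A.* Each basis vector $ua$ has value $1$ at $B$. Hence
$$\sum_{u\in U}uf=f(B)\,v\qquad(f\in \mathrm{St}).$$
A non-zero function has a translate that is non-zero at $B$. So every non-zero submodule contains $v$, and $Y$ is the unique simple submodule. This holds over every extension of $k$, so $Y$ is absolutely simple.

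By Lemma 1, $v$ spans $\mathrm{St}^U$. It is fixed by $H$, which fixes $a$ and normalises $U$. Thus $Y^B=kv$. Working over $\mathbb Z$, we likewise have $T_sv=\lambda v$ for an integer $\lambda$. Since $v$ is harmonic and constant on $BsB/B$,
$$(T_sv)(B)=\sum_{gB\subseteq BsB}v(g^{-1}B)=\sum_{gB\subseteq BsB}v(gB)=-v(B).$$
As $v(B)=|U|\neq0$, we get $\lambda=-1$. So $T_wv=(-1)^{l(w)}v$ over $\mathbb Z$, and hence over $k$.

Finally, any non-zero submodule of $k[G/B]$ contains some $f$ with $f(B)\ne0$. Then $\sum_u uf$ is $U$-fixed and has value $|U|f(B)\ne0$ at $B$. Taking $U$-fixed points is exact and $\dim\mathrm{St}^U=1$. So exactly one factor in a composition series of $\mathrm{St}$ has a non-zero $U$-fixed vector, namely $Y$. This proves the remaining assertions. ∎

## 3. Two identities

From now on $G=\mathbf G^F$ is a finite group of Lie type, where $\mathbf G$ is connected reductive with connected centre. All groups in Theorem B are of this form.

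For $J\subseteq S$, let $P_J=U_J\rtimes L_J$ be the standard parabolic subgroup with its Levi decomposition. Put $V_J=U\cap L_J$, so that $U=U_J\rtimes V_J$. The group $L_J$ is of the same kind as $G$. For $K\subseteq J$, its parabolic subgroup $L_J\cap P_K$ has index $[P_J:P_K]$ and unipotent radical $L_J\cap U_K$, and $U_K=U_J\rtimes(L_J\cap U_K)$.

Let $\mathrm{St}_J$ and $a_J$ be the analogues of $\mathrm{St}$ and $a$ for $L_J$. Put
$$\varepsilon_J=\frac1{|U_J|}\sum_{u\in U_J}u,\qquad c_J=\frac{[G:P_J]}{|U_J|}.$$

Let $r_J$ be restriction of functions to $P_J/B=L_J/(B\cap L_J)$, a set on which $U_J$ acts trivially. This map is $P_J$-equivariant, and $r_J\varepsilon_J=r_J$ and $r_Ja=a_J$. It sends the basis $\{\varepsilon_Jua:u\in V_J\}$ of $\varepsilon_J\mathrm{St}$ to the basis $\{ua_J:u\in V_J\}$ of $\mathrm{St}_J$. So it gives an isomorphism of $kL_J$-modules
$$r_J:\varepsilon_J\mathrm{St}\xrightarrow{\ \sim\ }\mathrm{St}_J. \tag{1}$$

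For functions on $G/B$, or on $P_J/B$, write $\langle f,f'\rangle=\sum_xf(x)f'(x)$.

**Lemma 2.** *For all $f,f'\in\mathrm{St}$,*
$$\text{(a)}\quad\sum_{g\in G/P_J}g\varepsilon_Jg^{-1}f=c_Jf,\qquad\qquad\text{(b)}\quad\langle\varepsilon_Jf,f'\rangle=c_J\langle r_Jf,r_Jf'\rangle.$$

*Proof.* On the basis vectors $ua$ these are identities over $\mathbb Z[1/p]$, so we may take $k=\mathbb C$. Then $\mathrm{St}$ and $\mathrm{St}_J$ are simple, by Theorem A and Maschke's theorem.

(a) The element $\sum g\varepsilon_Jg^{-1}$ is central in $\mathbb CG$, so it acts by a scalar. Its trace is $[G:P_J]\,|V_J|$ by (1). Dividing by $\dim\mathrm{St}=|U|$ gives $c_J$.

(b) Both pairings depend only on $\varepsilon_Jf$ and $\varepsilon_Jf'$. They define invariant bilinear forms on the simple $L_J$-module $\varepsilon_J\mathrm{St}$, and the second is non-zero. By Schur's lemma there is a constant $c$ with
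$$\langle\varepsilon_Jf,f'\rangle=c\sum_{x\in P_J/B}f(x)f'(x).$$
Replace $f,f'$ by $g^{-1}f,g^{-1}f'$ and sum over $g\in G/P_J$. By (a) we get $c_J\langle f,f'\rangle=c\langle f,f'\rangle$. Taking $f=f'=a$ gives $c=c_J$. ∎

## 4. Submodules generated by eigenvectors

Now let $\ell>0$ and let $k$ contain a primitive $p$-th root of unity.

Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system of $(W,S)$, with root subgroups $X_\alpha\le G$. Let $\Delta_J$ be the set of simple roots $\alpha_s$ with $s\in J$. The longest element $w_J$ of $W_J=\langle J\rangle$ satisfies $w_J\Delta_J=-\Delta_J$. Write $I\preceq J$ if $w\Delta_I\subseteq\Delta_J$ for some $w\in W$, or equivalently if $I$ is $W$-conjugate to a subset of $J$. This is a partial order on conjugacy classes of subsets of $S$.

A *character* of $U=\mathbf U^F$ will mean a homomorphism $\sigma:U\to k^\times$ that is trivial on $U^*=[\mathbf U,\mathbf U]^F$. Its *support* is $\{s\in S:\sigma(X_{\alpha_s})\ne1\}$. It is *regular* if its support is $S$. We use three standard facts of group structure [Ca, §§2.5–2.9 and §8.1].

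* **(F1)** The group $U\cap wUw^{-1}$ is generated by the $X_\alpha$ with $\alpha\in\Phi^+\cap w\Phi^+$.
* **(F2)** If $n\in N$ represents the shortest element $d$ of $W_JdW_I$, then $L_J\cap nU_In^{-1}=L_J\cap U_K$, where $\Delta_K=\Delta_J\cap d\Delta_I$.
* **(F3)** The group $U^*$ contains $X_\alpha$ for each non-simple $\alpha\in\Phi^+$. The quotient $U/U^*$ is the direct product of the images of the $X_{\alpha_s}$, which are non-trivial elementary abelian $p$-groups. The regular characters form one $H$-orbit.

By (F3), the characters with support $J$ also form one $H$-orbit. They are the regular characters of $V_J$, extended trivially on $U_J$.

By Lemma 1, $\mathrm{St}$ is the regular $kU$-module. So its $\sigma$-eigenspace is the line spanned by
$$v_\sigma=\sum_{u\in U}\sigma(u)^{-1}ua .$$
The Bruhat decomposition gives $v_\sigma(wB)=(-1)^{l(w)}\sum_{u\in U\cap wUw^{-1}}\sigma(u)^{-1}$. This is non-zero exactly when $\sigma$ is trivial on $U\cap wUw^{-1}$. Hence, if $\sigma$ has support $J$, (F1) yields
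$$v_\sigma(wB)\ne0\iff w^{-1}\Delta_J\subseteq\Phi^-. \tag{2}$$
For regular $\sigma$ only $w=w_0$ qualifies, and so $\langle v_\sigma,a\rangle=1$. Applying this to $L_J$, we find that for $\sigma$ with support $J$,
$$\langle r_Jv_\sigma,a_J\rangle=|U_J|\ne0. \tag{3}$$

Let $\sigma$ have support $J$, and put $M_J=kGv_\sigma$. Taking $\sigma$-eigenspaces is exact, so exactly one factor in a composition series of $\mathrm{St}$ has a $\sigma$-eigenvector. Call this factor $Y_J$. By $H$-conjugacy, $M_J$ and $Y_J$ depend only on $J$. Thus $Y_J$ has multiplicity one in $\mathrm{St}$, and for any submodule $M\subseteq\mathrm{St}$,
$$Y_J\text{ is a composition factor of }M\iff M_J\subseteq M. \tag{4}$$
Every proper submodule of $M_J$ has zero $\sigma$-eigenspace, and hence so does their sum. Therefore $M_J$ has simple head $Y_J$.

The next two lemmas compare the submodules $M_J$.

**Lemma 3.** *If $I\preceq J$, then $M_I\subseteq M_J$.*

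*Proof.* It suffices to treat two cases: $I\subseteq J$, and $\Delta_I=w\Delta_J$ with $w\in W$. Put $x=w_J$ in the first case and $x=w_Iw$ in the second. In both cases
$$-\Delta_I\subseteq x\Delta_J\subseteq\Phi^-.$$
Let $\sigma$ have support $J$, let $n\in N$ represent $w_Ix$, and put $f=nv_\sigma\in M_J$.

Since $\Delta_I\subseteq w_Ix\Delta_J$, we have $n^{-1}V_In=V_K$ for some $K\subseteq J$. So $f$ is an eigenvector for a regular character of $V_I$. Hence $\varepsilon_If$ lies in the eigenspace of a character of $U$ with support $I$. Since $U_I$ fixes the point $w_IB$, (2) gives
$$(\varepsilon_If)(w_IB)=f(w_IB)=v_\sigma(x^{-1}B)\ne0 .$$
So $\varepsilon_If\in M_J$ generates $M_I$. ∎

**Definition.** A subset $J\subseteq S$ is *critical* if $\ell$ divides $[P_J:P_K]$ for every $K\subsetneq J$. In particular, $\varnothing$ is critical.

**Lemma 4.** *If $J$ is critical and $M_J\subseteq M_I$, then $J\preceq I$.*

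*Proof.* Let $R=\{f\in\mathrm{St}_J:\langle f,\mathrm{St}_J\rangle=0\}$, a $P_J$-submodule of $\mathrm{St}_J$. Apply Lemma 2(b) to $L_J$. Since $J$ is critical, it shows that $R$ contains every vector of $\mathrm{St}_J$ that is fixed by $L_J\cap U_K$ for some $K\subsetneq J$.

Suppose that $J\not\preceq I$. Let $f$ be a $U_I$-fixed generator of $M_I$, and let $g\in G$. Write $g=yny'$ with $y\in P_J$, $y'\in P_I$ and $n$ as in (F2). The subset $K$ in (F2) is a proper subset of $J$, because $J\not\preceq I$.

The vector $ny'f$ is fixed by $nU_In^{-1}$, so $r_J(ny'f)$ is fixed by $L_J\cap U_K$ and lies in $R$. Hence $r_J(gf)=y\,r_J(ny'f)\in R$. This proves $r_J(M_I)\subseteq R$. But $r_J(M_J)\not\subseteq R$ by (3), a contradiction. ∎

**Theorem C.** *For critical $I$ and $J$, we have $Y_I\cong Y_J$ if and only if $I$ and $J$ are conjugate. Suppose moreover that*

$(*)$ *every composition factor of $\mathrm{St}$ is isomorphic to $Y_J$ for some critical $J$.*

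*Then the following hold.*

1. *$\mathrm{St}$ is multiplicity-free, and its length is the number of conjugacy classes of critical subsets.*
2. *$\mathrm{St}=M_S$, with simple head $Y_S$. No composition factor of its radical is cuspidal.*
3. *The submodule lattice of $\mathrm{St}$ is isomorphic to the lattice of downward closed sets of critical classes, for the order $\preceq$.*

*Proof.* By (4), $Y_I\cong Y_J$ implies $M_I=M_J$, and the converse follows by taking heads. By Lemmas 3 and 4, $M_I=M_J$ is equivalent to $I\preceq J\preceq I$, that is, to conjugacy. Under $(*)$, part 1 follows.

By Lemma 3, $M_S$ contains every $M_J$. So it has all the composition factors of $\mathrm{St}$, and $M_S=\mathrm{St}$. A factor of the radical is some $Y_J$ with $J\ne S$, and this has a non-zero $U_J$-fixed vector. This proves part 2.

For part 3, send a submodule $M$ to the set of classes of critical $J$ with $M_J\subseteq M$. This set is downward closed by Lemma 3. It determines $M$, because by (4) the sum of these $M_J$ has the same composition factors as $M$. Conversely, let $D$ be downward closed. The composition factors of $\sum_{I\in D}M_I$ are those of the summands. By (4) and Lemma 4 they are exactly the $Y_J$ with $J\in D$. Both maps preserve inclusion. ∎

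**Remark.** Theorem C contains [Ge, 4.7]. Let $D^J$ be the composition factor of $\mathrm{St}_J$ that has a regular eigenvector. Geck counts the classes of those $J$ for which $D^J$ is cuspidal, and these are exactly the critical subsets (compare the criterion in terms of Sylow subgroups in [GHM]). Indeed, if $D^J$ is cuspidal, then $J$ is critical by Lemma 2(a) for $L_J$. If $J$ is critical, then $\mathrm{St}_J/R$ is cuspidal, with $R$ as in Lemma 4, and it has $D^J$ as a factor by (3).

Geck assumes that each composition factor $Z$ of $k[G/B]$ embeds in the Harish-Chandra induction of such a $D^J$. By Frobenius reciprocity $\varepsilon_JZ$ then maps onto $D^J$, so $Z$ has an eigenvector with support $J$. Thus his hypothesis implies $(*)$. His map $\overline\rho_\sigma$ has image $M_S$ and a source of dimension $|U|$, so part 2 says that it is an isomorphism.

## 5. Proof of Theorem B

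By Theorem C it remains to list the critical subsets and to verify $(*)$. We need a classical observation of Gelfand and Graev [GG].

**Lemma 5.** *Every non-zero module over $k$ for a product of groups $\mathrm{GL}_r(Q)$ contains an eigenvector for a character of the product of the upper unitriangular subgroups.*

*Proof.* We can treat the factors in turn, because an eigenspace for one factor is stable under the others. For a single factor we prove more, by induction on $r$: the claim holds for every non-zero module of the group $A_r\le\mathrm{GL}_r(Q)$ of matrices with last row $(0,\dots,0,1)$. The case $r=1$ is trivial.

Write $A_r=C\rtimes\mathrm{GL}_{r-1}(Q)$, where $C\cong\mathbb F_Q^{r-1}$ is the last column. The group $C$ has a non-zero eigenspace. Since $\mathrm{GL}_{r-1}(Q)$ is transitive on the non-trivial characters of $C$, we may assume that the eigencharacter depends only on the last coordinate. It is then fixed by $A_{r-1}$. So the eigenspace is an $A_{r-1}$-module, and induction applies. The resulting character depends only on the superdiagonal entries, as required. ∎

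**Step 1: for $\mathrm{GL}_r(Q)$, the full set of simple reflections is critical if and only if $r\in\{1,e,e\ell,\dots\}$.**

The indices of the maximal parabolic subgroups are the Gaussian coefficients $\binom ri_Q$ with $0<i<r$. So the condition is that
$$F_r(t)=\prod_{i=0}^{r-1}(1+Q^it)=\sum_{i=0}^rQ^{i(i-1)/2}\binom ri_Q t^i$$
has only two terms in $\mathbb F_\ell[t]$. This holds for $r=1$. It holds for $r=e$ by the product formula for $\binom ei_Q$ and the minimality of $e$.

For $r>1$ the coefficient $1+Q+\dots+Q^{r-1}$ of $t$ must vanish, which forces $r=eh$ for some integer $h$. Since $Q^e=1$ in $\mathbb F_\ell$, we have $F_{eh}=F_e^{\,h}=(1+ct^e)^h$ with $c\neq0$. This has two terms exactly when $h$ is a power of $\ell$.

**Step 2: the poset of critical classes is $\Lambda$, ordered by refinement.**

We may assume $S\ne\varnothing$. Let $A=\{s_1,\dots,s_{m-1}\}\subseteq S$ be the usual generators of the symmetric group $\mathfrak S_m\le W$. For $\mathrm{GL}_m(q)$ we have $S=A$. Otherwise $S=A\cup\{s_0\}$, and $W$ has type $B_m$, or type $D_m$ in the case of $\mathrm{CSO}^+$. In type $D_m$ let $s_0=\tau s_1\tau$, where $\tau$ changes the sign of the first coordinate.

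Suppose that $J$ contains $s_0$ in type $B$, or both $s_0$ and $s_1$ in type $D$. Let $r$ be maximal with $s_0,\dots,s_{r-1}\in J$. The usual count of maximal totally singular subspaces (of one family in type $D$) gives
$$[P_J:P_{J\setminus\{s_0\}}]=\prod_{i=0}^{r-1}(1+q_0Q^i)\quad\text{in type }B,\qquad [P_J:P_{J\setminus\{s_0\}}]=\prod_{i=1}^{r-1}(1+q^i)\quad\text{in type }D .$$
Here $q_0=q^3$ for $\mathrm{GU}_{2m+1}(q)$, $q_0=q^2$ for $\mathrm{CSO}^-$, and $q_0=q$ otherwise. Since $\ell$ is linear, it divides none of these factors. So $J$ is not critical.

Hence every critical subset lies in $A$ or, in type $D$, in $\tau A\tau$. A subset $J$ of either set corresponds to a composition $\lambda$ of $m$. The group $L_J$ then contains $\prod_i\mathrm{GL}_{\lambda_i}(Q)$, with $V_J$ as its unitriangular subgroup. The indices $[P_J:P_{J\setminus\{s\}}]$ are the Gaussian coefficients of these factors. By Step 1, $J$ is critical exactly when all $\lambda_i$ lie in $\{1,e,e\ell,\dots\}$.

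In type $D$, linearity implies that $\ell$ and the order of $q$ modulo $\ell$ are odd. So $e$ is odd, and all blocks of a critical $J\subseteq A$ have odd size. Let $z$ change all signs in one block. Then $z$ centralises $W_J$ and $\tau z\in W$, so $\tau J\tau$ is $W$-conjugate to $J$. Thus in every type each critical class contains a subset of $A$.

Two subsets of $A$ are $W$-conjugate exactly when they give the same partition. Indeed, the parts are the orbit sizes of $W_J$ on the coordinate axes, and $\mathfrak S_m$ can reorder the blocks. Passing to a subset of $J$ refines the partition, and every refinement arises in this way. This proves Step 2.

**Step 3: condition $(*)$ holds.**

Let $Z$ be a composition factor of $\mathrm{St}$. Choose $J$ minimal with $\varepsilon_JZ\ne0$, which is possible because $\varepsilon_S=1$. By (1), $\varepsilon_JZ$ is a subquotient of $\mathrm{St}_J$.

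Let $K\subsetneq J$. The averaging operator of $L_J\cap U_K$ acts on $\varepsilon_JZ$ as $\varepsilon_K$, hence as zero. So do its $L_J$-conjugates. By Lemma 2(a) for $L_J$, their sum acts as the scalar $[P_J:P_K]/|L_J\cap U_K|$. Therefore $\ell\mid[P_J:P_K]$, and $J$ is critical.

By Step 2, Lemma 5 now applies to $\varepsilon_JZ$ and gives an eigenvector for a character of $V_J$. This vector is fixed by $U_J$, so it is an eigenvector for a character of $U$ with some support $K\subseteq J$. It is then fixed by $U_K$, and minimality forces $K=J$. Hence $Z\cong Y_J$.

Theorem C and Step 2 now give all three parts of Theorem B. ∎
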